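# A short proof of the Lai–Gross–Shen limit theorems for probability forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Gross and Shen showed that average scores of probability forecasts, and differences of such averages, are consistent and asymptotically normal estimates of the true average losses, under arbitrary dependence. Their proofs invoke the martingale strong law and the martingale central limit theorem. We give a complete proof in about a page that invokes neither. For bounded scores, both conclusions are read off from one identity. The same identity gives their theorems on risk buckets, without third or fourth moment calculations.

The printed central limit theorem is false for every unbounded score. For those scores we prove it under Lindeberg's condition. We also correct the variance estimator for the adjusted Brier score.

## 1. Statement and background

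### The theorem

Let $(\mathcal F_k)$ be a filtration, let $Y_k\in\{0,1\}$ be $\mathcal F_k$-measurable, and put $p_k=P(Y_k=1\mid\mathcal F_{k-1})$. A sequence is *predictable* if its $k$th term is $\mathcal F_{k-1}$-measurable. For real predictable coefficients $a_k$, write

$$
e_k=Y_k-p_k,\qquad v_k=p_k(1-p_k),\qquad S_n=\sum_{k\le n}a_ke_k,\qquad V_n=\sum_{k\le n}a_k^2v_k .
$$

No integrability of the $a_k$ is assumed.

**Theorem A.**

**(a)** *If $V_n=O(n)$ almost surely, then $S_n/n\to0$ almost surely.*

**(b)** *Suppose that $V_n/n\to c$ in probability, for a constant $c>0$. Suppose also that the $a_k$ are uniformly bounded or, more generally, that for each $\varepsilon>0$,*

$$
\Lambda_n(\varepsilon):=\frac1n\sum_{k\le n}a_k^2v_k\,\mathbf 1\{|a_k|>\varepsilon\sqrt n\}\longrightarrow0\quad\text{in probability.}\tag{L}
$$

*Then $S_n/\sqrt{V_n}\Rightarrow N(0,1)$.*

This is the main result of Lai, Gross and Shen [LGS], namely their Theorems 1 and 2. To translate, let $L(y,q)$ be a loss function and put $a(q)=L(1,q)-L(0,q)$. We call the score *bounded* if the function $a$ is bounded. Forecasts are predictable.

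* **Their Theorem 1.** Let $L$ be affine in its first argument, and take $a_k=a(q_k)$. Then $L(Y_k,q_k)-L(p_k,q_k)=a_ke_k$. In their notation, $S_n/n=\hat L_n-L_n$ and $V_n/n=\sigma_n^2$.
* **Their Theorem 2.** For two forecasts, put $D_k(y)=L(y,q_k')-L(y,q_k'')$ and $a_k=D_k(1)-D_k(0)$. Then $D_k(Y_k)-\{D_k(0)+a_kp_k\}=a_ke_k$. So $S_n/n=\hat\Delta_n-\Delta_n$ and $V_n/n=s_n^2$, which gives part (ii). If $L$ has a "linear equivalent", then $D_k$ is affine and the term in braces is $D_k(p_k)$, which gives part (i).

### Strength of the statement

Part (a) is exactly as printed in [LGS]. The printed form of (b) has no condition on the size of the $a_k$. Section 5 shows that this form is valid for a score **if and only if** the score is bounded. Theorem A therefore proves the printed theorem for every score for which it is true.

For the other scores, (L) is the usual conditional Lindeberg condition, so we lose nothing against the general martingale theorem. Indeed, $|e_k|\le1$, and the less likely outcome has $|e_k|\ge\frac12$ and carries at least half of the variance. Hence, for $x>0$,

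$$
\tfrac12a_k^2v_k\mathbf 1\{|a_k|>2x\}\le E\big[a_k^2e_k^2\mathbf 1\{|a_ke_k|>x\}\mid\mathcal F_{k-1}\big]\le a_k^2v_k\mathbf 1\{|a_k|>x\}.
$$

### Known proofs

The proof in [LGS] is a reduction to two general theorems.

* For (a), they cite the martingale strong law [Wi, §12.14]. Its proof uses a martingale transform, stopping, the martingale convergence theorem and Kronecker's lemma. The usual alternatives are the Kolmogorov–Doob maximal inequality, or Rajchman's subsequence method with a separate estimate for the gaps [Ch, §5.1].
* For (b), they cite Seillier-Moiseiwitsch and Dawid [SD], who apply the martingale central limit theorem. Standard proofs of that theorem are in [Br], [ML], [HH] and [Bi, Theorem 35.12]. Very short proofs are known under stronger hypotheses, such as unit conditional variances and bounded conditional third moments [Mo, Theorem 8.19].

For the adjusted Brier score (their Theorem 4), [LGS] split the error into two martingales. They compute two predictable variations and a covariation, which involve third and fourth moments. I know of no later simplification of these proofs.

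In related work, Choe and Ramdas [CR] obtain confidence sequences for score differences from exponential supermartingales. Sun, Chaudhari, Barnett and Dobriban [SCBD] prove asymptotic normality of a debiased calibration statistic for independent data, using Poissonization.

### What is new

1. **One argument replaces two limit theorems.** For bounded scores, Theorem A follows by evaluating identity (1) below at real and at imaginary points. There is no stopping, no truncation, and no comparison of $\sum a_k^2e_k^2$ with $V_n$.
2. **Unbounded scores need only two short additions.** A pointwise inequality replaces martingale convergence and Kronecker's lemma. Truncation is applied to the predictable coefficients, so nothing has to be recentred.
3. **The bucket theorems become cases of the same lemma.** The error of the adjusted Brier score is itself a sum $\sum a_ke_k$ with $|a_k|\le4$. Its variance takes one line, and bucket sizes may be arbitrarily large.
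4. **The false parts of the printed statements are identified.** We give counterexamples and a consistent replacement for the variance estimator in their Theorem 4.

The individual devices are classical and are credited where they appear. The contribution is the shorter route and the corrections.

Besides elementary facts about expectation and convergence, we use only Lévy's continuity theorem: if $Ee^{itX_n}\to e^{-ct^2/2}$ for every real $t$, then $X_n\Rightarrow N(0,c)$.

## 2. Bounded scores

In the following lemma the coefficients, outcomes and filtration may all depend on $n$.

**Lemma 1.** *Suppose that $V_n\le Kn$ and $\max_{k\le n}|a_k|\le\varepsilon_n\sqrt n$, where $K$ and $\varepsilon_n\to0$ are nonrandom. Then $S_n/n\to0$ almost surely. If also $V_n/n\to c$ in probability for a constant $c$, then $S_n/\sqrt n\Rightarrow N(0,c)$.*

*Proof.* Fix $z\in\mathbb C$, put $b_k=za_k/\sqrt n$, and take $n$ so large that $|z|\varepsilon_n\le1$. Given $\mathcal F_{k-1}$, the variable $e_k\in[-1,1]$ has mean $0$ and variance $v_k\le\frac14$. Taylor's formula gives, with absolute implied constants,

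$$
\phi_k:=E[\exp(b_ke_k)\mid\mathcal F_{k-1}]=1+\tfrac12v_kb_k^2+O(v_k|b_k|^3)=\exp\big\{\tfrac12v_kb_k^2+O(v_k|b_k|^3)\big\}.
$$

Each factor $\exp(b_ke_k)/\phi_k$ is bounded and has conditional mean $1$. By the tower property, the product of these factors has mean $1$. Since $\sum v_k|b_k|^3\le|z|^3K\varepsilon_n$, this says that

$$
E\exp\Big\{z\frac{S_n}{\sqrt n}-\frac{z^2}{2}\frac{V_n}{n}+O(|z|^3K\varepsilon_n)\Big\}=1.\tag{1}
$$

*Take $z=\pm1$.* All terms are then real, and (1) shows that $E\exp(|S_n|/\sqrt n)$ is bounded in $n$. So $\sum_n n^{-2}\exp(|S_n|/\sqrt n)$ has finite mean. Almost surely its terms are eventually at most $1$, which means $|S_n|\le2\sqrt n\log n$.

*Take $z=it$.* The integrand in (1) differs from $\exp\{itS_n/\sqrt n+ct^2/2\}$ by a uniformly bounded quantity that tends to $0$ in probability. Hence $E\exp(itS_n/\sqrt n)\to e^{-ct^2/2}$. ∎

If $|a_k|\le C$, the lemma applies with $K=C^2$ and $\varepsilon_n=C/\sqrt n$. This proves both parts of Theorem A for bounded scores.

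The product of mean one is Wald's [Wa]. Dividing by conditional characteristic functions is a standard device; see [JS, Chapter VIII].

## 3. Unbounded scores

Given $K$ and $n$, define capped coefficients

$$
\tilde a_k=a_k\mathbf 1\{V_k\le Kn\},\qquad k\le n,
$$

and let $\tilde S_k,\tilde V_k$ be the corresponding sums. The $\tilde a_k$ are predictable because $V_k$ is. We always have $\tilde V_n\le Kn$, and nothing has changed on the event $\{V_n\le Kn\}$.

The terms $d_k=\tilde a_ke_k$ are square integrable with conditional mean zero, so they are orthogonal. Thus

$$
E\tilde S_k^2\le\sum_{j\le n}Ed_j^2=E\tilde V_n\le Kn\qquad(k\le n).\tag{2}
$$

**Proof of Theorem A(a).** Pointwise,

$$
\tilde S_k^2-\tilde S_{k-1}^2\le2\tilde S_kd_k\le n^{-1/2}\tilde S_k^2+n^{1/2}d_k^2 .
$$

Summing and using (2), we see that $M_n=\max_{k\le n}\tilde S_k^2$ satisfies $EM_n\le2Kn^{3/2}$. So the sum of $M_n/n^2$ over $n=1,2,4,8,\dots$ has finite mean, and its terms tend to $0$ almost surely.

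On the event $\{\sup_nV_n/n\le K\}$ no cap acts, so $S_k^2/k^2\le4M_n/n^2$ for $n/2<k\le n$. The union of these events over $K=1,2,\dots$ has probability $1$. ∎

The bound on $M_n$ is a discrete form of the Sobolev inequality used by Gallagher [Ga].

**Proof of Theorem A(b).** Cap with $K=c+1$. With probability tending to $1$, this changes nothing. By (L), we can choose nonrandom $\varepsilon_n\to0$ so slowly that $\Lambda_n(\varepsilon_n)\to0$ in probability.

Write $\tilde S_n=S_n'+S_n''$ and $\tilde V_n=V_n'+V_n''$, where the double primes collect the terms with $|a_k|>\varepsilon_n\sqrt n$. Orthogonality and bounded convergence give

$$
E(S_n'')^2/n=EV_n''/n\le E\min\{K,\Lambda_n(\varepsilon_n)\}\longrightarrow0 .
$$

Hence $S_n''/\sqrt n\to0$ and $V_n'/n\to c$ in probability. Lemma 1 applies to $S_n'$, so $S_n/\sqrt n\Rightarrow N(0,c)$. Divide by $\sqrt{V_n/n}$. ∎

This completes the proof of the main theorem.

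## 4. Risk buckets

We now derive the other limit theorems of [LGS] from Lemma 1.

In their bucket model, events occur in periods. At the start of a period, the probabilities, the forecasts $q_k\in[0,1]$ and a partition of the period's events into buckets are determined. Given this information and the past, the period's outcomes are independent. The total number $n$ of events is nonrandom and tends to infinity.

Reveal the outcomes one at a time, bucket after bucket. This puts us in the setting of Section 1.

For a bucket $B$, let $m\ge2$ be its size, $p$ the common probability of its events, and $y$ the mean of its outcomes. Number its events $1,\dots,m$. Let $E_B$ denote conditional expectation at the start of its period, and put

$$
v=p(1-p),\qquad \hat v=\frac{m\,y(1-y)}{m-1}=\frac1{m-1}\sum_{k\in B}(Y_k-y)^2 .
$$

The adjusted Brier score and its target are

$$
A_n=\frac1n\sum_B\Big\{\sum_{k\in B}(Y_k-q_k)^2-m\hat v\Big\},\qquad L_n=\frac1n\sum_{k\le n}(p_k-q_k)^2 .
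$$

Define

$$
\beta_n^2=\frac1n\sum_BG_B(p),\qquad G_B(x)=4x(1-x)\sum_{k\in B}(x-q_k)^2+\frac{2m}{m-1}x^2(1-x)^2 .
$$

This is the $\beta_n^2$ of [LGS]. To see it, expand $4(p-q_k)^2=\{(1-2q_k)-(1-2p)\}^2$ and use $(1-2p)^2=1-4v$.

**Theorem B.**

**(a)** *$A_n-L_n\to0$ almost surely. If $\beta_n$ tends in probability to a positive constant, then $\sqrt n(A_n-L_n)/\beta_n\Rightarrow N(0,1)$.*

**(b)** *If the weights $w_k$ are uniformly bounded and determined at the start of their periods, then $n^{-1}\sum_B(\hat v-v)\sum_{k\in B}w_k\to0$ almost surely.*

**(c)** *Suppose every bucket has $m\ge4$. Obtain $\check G_B$ from the polynomial $G_B(x)$ by replacing each $x^r$ with $\binom{my}{r}/\binom mr$. Then $n^{-1}\sum_B\check G_B-\beta_n^2\to0$ almost surely.*

Part (a) is the limit law of their Theorem 4, as printed. Part (b), with $w_k$ the squared coefficients from Section 1, is their Theorem 3 for bounded scores. Part (c) replaces the last assertion of their Theorem 4, which is false.

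**Lemma 2.** *For each bucket let $F_B$ be a function of its outcomes, the function being determined at the start of the period. Suppose that changing one outcome changes $F_B$ by at most a fixed constant $C$. Then $n^{-1}\sum_B(F_B-E_BF_B)\to0$ almost surely. The probabilities within a bucket need not be equal.*

*Proof.* Let $F^{(k)}$ be $F_B$ with $Y_{k+1},\dots,Y_m$ averaged out. As a function of $Y_k\in\{0,1\}$, it is affine, with a predictable slope $c_k$ satisfying $|c_k|\le C$. Averaging out $Y_k$ gives $F^{(k)}-F^{(k-1)}=c_ke_k$. Therefore $F_B-E_BF_B=\sum_{k\in B}c_ke_k$, and Lemma 1 applies. ∎

This is the usual decomposition from the method of bounded differences [McD].

**Proof of Theorem B.** (a) A sample variance is unchanged by a shift, so

$$
m\hat v=\sum_{k\in B}e_k^2-\frac2{m-1}\sum_{j<k}e_je_k ,
$$

where $j$ and $k$ range over $B$. Also $(Y_k-q_k)^2-(p-q_k)^2=e_k^2+2(p-q_k)e_k$. On subtracting, the squares cancel:

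$$
n(A_n-L_n)=\sum_B\sum_{k\in B}a_ke_k,\qquad a_k=2(p-q_k)+\frac2{m-1}\sum_{j<k}e_j .\tag{3}
$$

These coefficients are predictable, and $|a_k|\le4$. By Lemma 1, it remains only to show that $V_n/n-\beta_n^2\to0$.

We have $V_n=\sum_BF_B$ with $F_B=v\sum_{k\in B}a_k^2$, and

$$
E_BF_B=4v\sum_{k=1}^m\Big\{(p-q_k)^2+\frac{(k-1)v}{(m-1)^2}\Big\}=G_B(p).
$$

Changing one outcome moves at most $m-1$ of the $a_k$, each by $2/(m-1)$. So it moves $F_B$ by at most $16v\le4$. Apply Lemma 2.

(b) We have $E_B\hat v=v$, and changing one outcome moves $\hat v$ by at most $1/m$. Apply Lemma 2 to $F_B=\hat v\sum_{k\in B}w_k$.

(c) The ratio $\binom{my}{r}/\binom mr$ is the fraction of $r$-element subsets of $B$ whose outcomes all equal $1$. Its $E_B$-mean is $p^r$, and changing one outcome moves it by at most $r/m$. The polynomial $G_B$ has degree $4$ and coefficients $O(m)$. Apply Lemma 2 to $\check G_B$. ∎

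Writing a quadratic form as a sum with predictable coefficients, as in (3), is familiar from degenerate $U$-statistics [Ha].

**Quasi-buckets.** Theorem 5 of [LGS] allows unequal probabilities within a bucket. The limit law in its part (iii) is Lemma 1, with $a_k$ the indicator of the chosen bin.

For its variance statements, apply Lemma 2 to

$$
F_B=\frac m{m-1}\sum_{k\in B}w_k(Y_k-y)^2\tag{4}
$$

with bounded weights. Changing one outcome moves this by at most $6\max|w_k|$.

* If the probabilities in $B$ are equal, then $E_BF_B=v\sum w_k$. This gives the consistency claim in their part (i) for bounded scores.
* If $w_k=1$ on $B$, then $E_BF_B=\sum v_k+\frac m{m-1}\sum(p_k-\bar p)^2$, where $\bar p$ is the mean probability in $B$. This gives the variance claims in their part (iii).

The remaining inequalities in their parts (i) and (ii) are false, as shown in Section 5.4.

## 5. The printed claims that fail

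Nothing above depends on this section. It justifies each departure from the printed statements.

### 5.1 Every unbounded score needs an extra condition

Suppose that $a(\cdot)$ is unbounded, as it is for the logarithmic score. Choose nonrandom forecasts, equal in consecutive pairs, such that $a_k=a(q_k)$ satisfies $|a_k|\ge2^k$. Let the outcomes be independent, with $p_k\le\frac12$ chosen so that $v_k=a_k^{-2}$.

Then $V_n/n=1$ for all $n$, so the hypotheses of Theorem 1 of [LGS] hold. However,

$$
\sum_kE|a_ke_k|=\sum_k2|a_k|v_k=\sum_k2/|a_k|<\infty .
$$

So $S_n$ converges almost surely, and $S_n/\sqrt{V_n}\to0$. Holding a second forecast constant gives the same construction for their Theorem 2.

Now use the pairs as buckets. Since $\sum p_k<\infty$, almost surely $\hat v=0$ in all but finitely many buckets. The variance estimate in their Theorem 3 therefore tends to $0$, while its target is $1$.

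### 5.2 The printed estimator of $\beta_n^2$

The estimator in their Theorem 4 is stated for $m\ge3$. Substituting $(Y_k-y)^2=y(1-y)+(1-2y)(Y_k-y)$ turns it into $\hat\beta_n^2=n^{-1}\sum_BH_B$, where, with $s=1-2y$,

$$
H_B=\hat v\Big\{\sum_{k\in B}(1-2q_k)^2-\frac{2m^2s}{(m-1)^2}\sum_{k\in B}(1-2q_k)+\frac{m^3s^2}{(m-2)^2}\Big\}.
$$

Take independent buckets of any fixed size $m\ge3$, with $p=q_k=\frac12$. Then

$$
\hat v=\frac{m(1-s^2)}{4(m-1)},\qquad Es^2=\frac1m,\qquad Es^4=\frac{3m-2}{m^3}.
$$

It follows that $EH_B=m/\{4(m-2)\}$. Thus, almost surely,

$$
\hat\beta_n^2\to\frac1{4(m-2)},\qquad\text{whereas}\qquad\beta_n^2=\frac1{8(m-1)} .
$$

The proof in [LGS] treats a jackknife variance estimate as unbiased. For its upward bias, see [ES].

The printed estimator *is* strongly consistent if the number of buckets is almost surely $o(n)$. Indeed, the formula above gives $H_B=G_B(y)+O(1)$. The first two derivatives of $G_B$ are $O(m)$ on $[0,1]$. So Lemma 2 applies to $G_B(y)$, and Taylor's formula gives $E_BG_B(y)=G_B(p)+O(1)$.

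### 5.3 No estimator works for buckets of size three

Let $m=3$ and $q_k=\frac12$. Draw the unobserved bucket probabilities independently from one of two laws:

* masses $\frac18,\frac34,\frac18$ at $0,\frac12,1$;
* masses $\frac12,\frac12$ at $\frac14,\frac34$.

Both laws are symmetric about $\frac12$ with variance $\frac1{16}$, so their first three moments agree. The observed data therefore have the same distribution in both models.

However, $\beta_n^2$ tends to $E\{4v(p-\frac12)^2+v^2\}$. This equals $12/256$ in the first model and $21/256$ in the second. No estimator is consistent in both, so the bound $m\ge4$ in Theorem B(c) is best possible.

### 5.4 Weighted quasi-bucket estimates need not be conservative

Take independent pairs of events with probabilities $(\frac14,0)$ and coefficients $(1,0)$. These coefficients arise from the Brier score, in its linear form, with forecasts $(0,\frac12)$. They also arise when those forecasts are compared with the constant forecast $\frac12$.

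With $w_k=a_k^2$, the estimate (4) equals $Y_1/2$, which has mean $\frac18$. The true variance per pair is $\frac3{16}$. By the strong law, the inequalities in Theorem 5(i) and (ii) of [LGS] fail.
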